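\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathbb{F}}

\title{On the Tur\'an number of the ordered $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi proved that the Tur\'an number of $K_{2,t+1}$ is $(\frac12+o(1))\sqrt t\,n^{3/2}$. If the vertices are ordered, and we only forbid the copies in which the class of size two precedes the other class, then Timmons showed that there are at most $(\frac23+o(1))\sqrt t\,n^{3/2}$ edges.

We prove that the constant $\frac23$ is best possible as $t\to\infty$. We also prove that it is not best possible for the 4-cycle, where we replace it by $0.595$.
\end{abstract}

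\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. For complete bipartite graphs, K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} proved that $\ex(n,K_{s,t})=O(n^{2-1/s})$. The leading constant is known in very few cases. The main infinite family of such cases is given by the following theorem of F\"uredi \cite{F}.

\begin{theorem}[F\"uredi]\label{thm:furedi}
For every fixed $t\ge1$, we have $\ex(n,K_{2,t+1})=(\frac12+o(1))\sqrt t\,n^{3/2}$.\footnote{The notation $o(1)$ always refers to $n\to\infty$ with the other parameters fixed. Logarithms are natural.}
\end{theorem}

This paper concerns the corresponding constant for graphs with a linearly ordered vertex set.

\subsection{Ordered complete bipartite graphs}

For an ordered graph $H$, let $\ex_<(n,H)$ be the largest number of edges in a graph on $[n]=\{1,\dots,n\}$ that admits no order-preserving embedding of $H$. By a result of Pach and Tardos \cite{PT}, this function is subquadratic exactly when the vertices of $H$ split into two intervals, neither of which spans an edge. So, up to reversal, only one ordering of $K_{s,t}$ has a subquadratic Tur\'an number.

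\begin{definition}
The ordered graph $Z_{s,t}$ is the copy of $K_{s,t}$ in which the class of size $s$ precedes the class of size $t$. We write $z_t(n)=\ex_<(n,Z_{2,t+1})$.
\end{definition}

Thus $z_t(n)$ is the maximum number of edges if any two vertices have at most $t$ common neighbors to the right of both. The problem of determining $\ex_<(n,Z_{s,t})$ was introduced by Timmons \cite{T}. He proved an ordered version of the K\H{o}v\'ari--S\'os--Tur\'an theorem, which for $s=2$ reads as follows.

\begin{theorem}[Timmons]\label{thm:timmons}
For every fixed $t\ge1$, we have $z_t(n)\le(\frac23+o(1))\sqrt t\,n^{3/2}$.
\end{theorem}

He also showed that $z_1(n)$ can exceed $\ex(n,K_{2,2})$. Theorems~\ref{thm:furedi} and~\ref{thm:timmons} place the leading constant between $\frac12\sqrt t$ and $\frac23\sqrt t$. To our knowledge, it was not known whether the upper estimate is correct, either for a single value of $t$ or in the limit.

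\subsection{Our results}

Our main theorem settles the problem in the limit.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every fixed $t\ge2$,
\[
z_t(n)\ge\left(\frac23\sqrt t-Ct^{1/4}\sqrt{\log t}-o(1)\right)n^{3/2}.
\]
\end{theorem}

In particular,
\[
\lim_{t\to\infty}\liminf_{n\to\infty}\frac{z_t(n)}{\ex(n,K_{2,t+1})}
=\lim_{t\to\infty}\limsup_{n\to\infty}\frac{z_t(n)}{\ex(n,K_{2,t+1})}=\frac43 .
\]

To come close to the bound in Theorem~\ref{thm:timmons}, a graph has to be far from uniform: a vertex near $xn$ must be adjacent to a fraction of about $\sqrt{t/((1-x)n)}$ of the vertices to its right. So the density must vary with $x$, while \emph{every} pair of vertices obeys the bound on common neighbors. We achieve this with unions of parabolas over a prime field, using more parabolas for later vertices.

The idea of taking many parabolas, and arranging that the Legendre symbols which count their intersections nearly cancel, comes from the work of Cilleruelo, Ruzsa and Vinuesa \cite{CRV} on generalized Sidon sets. Here we give each pair of vertex blocks its own set of parabolas, and obtain the cancellation for all pairs of blocks at once.

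The 4-cycle behaves differently. It is symmetric under reversal of the order, and this forces a smaller constant.

\begin{theorem}\label{thm:four}
We have
\[
\left(\tfrac23\right)^{3/2}-o(1)\le\frac{z_1(n)}{n^{3/2}}\le\left(\tfrac23\right)^{3/2}\sqrt{\tfrac12+\log2}+o(1).
\]
\end{theorem}

The two constants are $0.544\ldots$ and $0.594\ldots$. The new part is the upper bound. The lower bound comes from the standard Sidon set construction, of a type also used in \cite{T}, and is included for comparison. We do not determine the exact constant for any fixed $t$.

\medskip
Section~\ref{sec:lower} contains the constructions, and Section~\ref{sec:upper} the upper bounds, including a short proof of Theorem~\ref{thm:timmons}. In Section~\ref{sec:remarks} we extend the main result to matrices with other supports and state two questions.

\section{Lower bound construction}\label{sec:lower}

Let $\chi$ be the Legendre symbol modulo an odd prime $p$. We use Weil's bound in the following form (see \cite[Theorem 5.41]{LN}): if $f\in\F_p[x]$ is a product of $r\ge1$ distinct monic linear factors, then $|\sum_{x\in\F_p}\chi(f(x))|\le(r-1)\sqrt p$. It has the following well-known consequence.

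\begin{lemma}\label{lem:pattern}
Let $\Lambda$ be a positive integer and let $p$ be a sufficiently large prime. For every $\sigma:[\Lambda]\to\{-1,1\}$ there is an $s\in\F_p$ with $\chi(s+k)=\sigma(k)$ for all $k\in[\Lambda]$.
\end{lemma}

\begin{proof}
Expanding the product and applying Weil's bound gives
\[
\sum_{s\in\F_p}\prod_{k=1}^{\Lambda}\bigl(1+\sigma(k)\chi(s+k)\bigr)\ge p-2^\Lambda\Lambda\sqrt p .
\]
The values of $s$ with $s+k=0$ for some $k$ contribute at most $2^\Lambda\Lambda$. So for large $p$ some other value of $s$ has a nonzero product, and this value is as required.
\end{proof}

We describe the construction as a bipartite graph, and call the vertices of its two classes rows and columns. Throughout this section $t$ is larger than a suitable absolute constant, and
\[
\tau=t-4t^{3/4}\sqrt{\log t}.
\]

\begin{lemma}\label{lem:construction}
Let $M\le\sqrt t$, let $J_1,\dots,J_M\subseteq[M]$, and put $m_i=|J_i|$. For every sufficiently large prime $p$ there is a bipartite graph, whose rows and columns are two copies of $[M]\times\F_p^2$, with the following properties.
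\begin{enumerate}
\item A row $(i,u)$ is adjacent only to columns $(j,v)$ with $j\in J_i$.
\item A row $(i,u)$ has at least $(\sqrt{\tau m_i}-m_i)(p-1)$ neighbors.
\item Any two rows have at most $t$ common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L_i=\lfloor\sqrt{\tau/m_i}\rfloor$ if $m_i\ge1$, and $L_i=0$ otherwise. Then
\begin{equation}\label{eq:L}
L_i\sqrt{m_i}\le\sqrt\tau\qquad\text{and}\qquad L_i\le\sqrt\tau .
\end{equation}
Let $\Lambda=1+\sum_iL_i$, and choose disjoint intervals $K_1,\dots,K_M\subseteq[\Lambda]$ with $|K_i|=L_i$.

Given functions $\sigma_1,\dots,\sigma_M:[\Lambda]\to\{-1,1\}$, indices $i,i'\in[M]$ and an integer $d\ne0$, define
\[
c_{i,i'}(d)=\sum_{j\in J_i\cap J_{i'}}\ \sum_{\substack{k\in K_i\\ k+d\in K_{i'}}}\sigma_j(k)\sigma_j(k+d).
\]

\begin{claim}\label{cl:signs}
The functions $\sigma_j$ can be chosen so that, for all $i,i'\in[M]$,
\[
\sum_{d\ne0}|c_{i,i'}(d)|\le4t^{3/4}\sqrt{\log t}.
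\]
\end{claim}

\begin{proof}
Choose all the values $\sigma_j(k)$ independently and uniformly at random. Fix $i,i'$ and $d\ne0$, and let $m=|J_i\cap J_{i'}|$. The sum $c_{i,i'}(d)$ has at most $m\min(L_i,L_{i'})$ terms. The pairs $\{k,k+d\}$ are the edges of a forest, so these terms are independent uniform signs. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeffding}
|c_{i,i'}(d)|\le2\sqrt{m\min(L_i,L_{i'})\log t}
\end{equation}
fails with probability at most $2t^{-2}$.

As $K_i$ and $K_{i'}$ are intervals, the sum is nonempty for at most $L_i+L_{i'}\le2\sqrt t$ values of $d$. So at most $2M^2\sqrt t\le2t^{3/2}$ triples $(i,i',d)$ matter. For $t>16$, there is therefore a choice of signs for which \eqref{eq:hoeffding} always holds.

Fix such a choice, and suppose by symmetry that $L_i\le L_{i'}$. Using $m\le m_{i'}$ and \eqref{eq:L}, we get
\[
\sum_{d\ne0}|c_{i,i'}(d)|\le4L_{i'}\sqrt{m_{i'}}\,\sqrt{L_i\log t}\le4\tau^{3/4}\sqrt{\log t}\le4t^{3/4}\sqrt{\log t}.\qedhere
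\]
\end{proof}

Fix the signs from Claim~\ref{cl:signs}, and let $p>\Lambda$ be a large prime. By Lemma~\ref{lem:pattern}, there are $s_1,\dots,s_M\in\F_p$ with $\chi(s_j+k)=\sigma_j(k)$ for all $j\in[M]$ and $k\in[\Lambda]$. In particular, $s_j+k\ne0$. We join the row $(i,u)$ to the columns
\[
\left(j,\ u+\Bigl(x,\frac{x^2}{s_j+k}\Bigr)\right),\qquad j\in J_i,\quad k\in K_i,\quad x\in\F_p\setminus\{0\}.
\]
Distinct triples $(j,k,x)$ give distinct columns. Hence the row has exactly $m_iL_i(p-1)$ neighbors, and the first two properties hold.

\begin{claim}\label{cl:codegree}
Two distinct rows $(i,u)$ and $(i',u')$ have at most
\[
|J_i\cap J_{i'}|\,L_iL_{i'}+\sum_{d\ne0}|c_{i,i'}(d)|
\]
common neighbors.
\end{claim}

\begin{proof}
Write $u'-u=(a,b)$. Fix $j\in J_i\cap J_{i'}$, $k\in K_i$ and $k'\in K_{i'}$, and put
\[
\kappa=s_j+k,\qquad\kappa'=s_j+k',\qquad d=k'-k.
\]
A common neighbor that arises from $j,k,k'$ corresponds to a solution of
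\[
(x,x^2/\kappa)=(a,b)+(y,y^2/\kappa').
\]
Substituting $x=y+a$ and multiplying by $\kappa\kappa'$, we obtain
\begin{equation}\label{eq:quadratic}
dy^2+2\kappa'ay+\kappa'a^2-\kappa\kappa'b=0 .
\end{equation}

If $d=0$, then $i=i'$ because the intervals are disjoint, and so $(a,b)\ne(0,0)$. In this case \eqref{eq:quadratic} has one solution if $a\ne0$, and none if $a=0$.

If $d\ne0$, then $d$ is also nonzero modulo $p$, and \eqref{eq:quadratic} is a quadratic equation with discriminant
\[
4\kappa'^2a^2-4d(\kappa'a^2-\kappa\kappa'b)=4\kappa\kappa'(a^2+db).
\]
Its number of solutions in $\F_p$ is therefore
\[
1+\sigma_j(k)\sigma_j(k')\,\chi(a^2+db).
\]
The last factor depends on $j,k,k'$ only through $d$. Summing over $j,k,k'$, we find that the number of common neighbors is at most
\[
|J_i\cap J_{i'}|\,L_iL_{i'}+\sum_{d\ne0}\chi(a^2+db)\,c_{i,i'}(d),
\]
and the claim follows.
\end{proof}

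By \eqref{eq:L}, we have $|J_i\cap J_{i'}|L_iL_{i'}\le\sqrt{m_im_{i'}}\,L_iL_{i'}\le\tau$. So Claims~\ref{cl:signs} and~\ref{cl:codegree} bound the number of common neighbors by $\tau+4t^{3/4}\sqrt{\log t}=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By increasing $C$, we may assume that $t$ is large. Let $M=\lfloor\sqrt t\rfloor$, and let $p$ be the largest prime with $Mp^2\le n$. By the prime number theorem, $Mp^2=(1-o(1))n$. Apply Lemma~\ref{lem:construction} with $J_i=\{i+1,\dots,M\}$.

Order $[M]\times\F_p^2$ so that the first coordinate is nondecreasing. Join $(i,u)$ to $(j,v)$ whenever the row $(i,u)$ is adjacent to the column $(j,v)$. This happens only when $i<j$, so the neighbors to the right of a vertex are exactly the neighbors of the corresponding row. Hence the resulting ordered graph contains no $Z_{2,t+1}$. Add isolated vertices to bring the number of vertices to $n$.

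The number of edges is at least
\[
p^2(p-1)\sum_{m=1}^{M-1}\bigl(\sqrt{\tau m}-m\bigr)
\ge p^2(p-1)\left(\frac23\sqrt\tau\,(M-1)^{3/2}-\frac{M^2}2\right),
\]
which equals
\[
\left(\frac23\sqrt\tau\Bigl(1-\frac1M\Bigr)^{3/2}-\frac{\sqrt M}2-o(1)\right)n^{3/2}.
\]
Since $\sqrt\tau=\sqrt t-O(t^{1/4}\sqrt{\log t})$ and $M=\lfloor\sqrt t\rfloor$, the theorem follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:four}]
Let $m=\lfloor2n/3\rfloor$. By Singer's theorem \cite{S} and the prime number theorem, there is a Sidon set $S\subseteq[m]$ of size $(1-o(1))\sqrt m$. This means that a sum of two elements of $S$ determines its summands up to order. Replacing $S$ by $m+1-S$ if necessary, we may assume that the average element of $S$ is at most $(m+1)/2$.

Join $x<y$ whenever $y-x\in S$. If $x<x'<y<y'$ formed a copy of $Z_{2,2}$, then
\[
(y-x)+(y'-x')=(y-x')+(y'-x)
\]
would contradict the Sidon property. The number of edges is
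\[
\sum_{s\in S}(n-s)\ge|S|\Bigl(n-\frac{m+1}2\Bigr)=\Bigl(\bigl(\tfrac23\bigr)^{3/2}-o(1)\Bigr)n^{3/2}.\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

Let $G$ be a graph on $[n]$ with no $Z_{2,t+1}$. We count paths of length two whose ends lie close together, in the spirit of the argument of Erd\H{o}s and Tur\'an \cite{ET} for Sidon sets.

For $I\subseteq[n]$, let $d_I(y)$ be the number of neighbors of $y$ that lie in $I$ and precede $y$. Then
\begin{equation}\label{eq:cherries}
\sum_{y}d_I(y)\bigl(d_I(y)-1\bigr)\le t|I|^2 .
\end{equation}
Restricting the sum to $y\in I$ and applying the Cauchy--Schwarz inequality shows that $I$ spans at most $\sqrt t\,|I|^{3/2}+|I|$ edges. In particular, $e(G)=O(n^{3/2})$.

Fix an integer $M$. After adding fewer than $M$ isolated vertices, we may split $[n]$ into intervals $I_1<\dots<I_M$ of equal length $\ell=n/M$. For $i<j$, let $e_{ij}$ be the number of edges between $I_i$ and $I_j$, and put $w_{ij}=e_{ij}\sqrt n/\ell^2$. The intervals span at most $\sqrt{t/M}\,n^{3/2}+n$ edges in total, so
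\begin{equation}\label{eq:edges}
\frac{e(G)}{n^{3/2}}\le\frac1{M^2}\sum_{i<j}w_{ij}+\sqrt{\frac tM}+o(1).
\end{equation}

\begin{claim}\label{cl:rows}
For every $i$, we have $\frac1M\sum_{j>i}w_{ij}^2\le t+o(1)$. If $t=1$, then also $\frac1M\sum_{i<j}w_{ij}^2\le1+o(1)$ for every fixed $j$.
\end{claim}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:cherries},
\[
\sum_{j>i}\frac{e_{ij}^2}{\ell}\le\sum_yd_{I_i}(y)^2\le t\ell^2+e(G).
\]
Dividing by $\ell^2$ gives the first statement. Reversing the order of the vertices preserves $Z_{2,2}$, so the second statement follows from the first one applied to the reversed graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:timmons}]
Claim~\ref{cl:rows} and the Cauchy--Schwarz inequality give
\[
\sum_{j>i}w_{ij}\le\sqrt{(M-i)M(t+o(1))}.
\]
Also, $\sum_i\sqrt{M-i}\le\frac23M^{3/2}$. Substitute these estimates into \eqref{eq:edges}, and let first $n$ and then $M$ tend to infinity.
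\end{proof}

For the 4-cycle we combine the two families of inequalities in Claim~\ref{cl:rows}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:four}]
Let $\varphi(u)=\max(\frac23-u,0)$. For $i<j$, put
\[
\omega_{ij}=\varphi\Bigl(\frac{i-1}M\Bigr)+\varphi\Bigl(\frac{M-j}M\Bigr).
\]
The two arguments have sum less than $1$, so $\omega_{ij}\ge\frac13$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:weighted}
\Bigl(\frac1{M^2}\sum_{i<j}w_{ij}\Bigr)^2\le
\Bigl(\frac1{M^2}\sum_{i<j}\omega_{ij}w_{ij}^2\Bigr)
\Bigl(\frac1{M^2}\sum_{i<j}\frac1{\omega_{ij}}\Bigr).
\end{equation}
By Claim~\ref{cl:rows}, the first factor on the right is at most $\frac2M\sum_{i=1}^M\varphi(\frac{i-1}M)+o(1)$. As $M\to\infty$, this Riemann sum tends to $2\int_0^1\varphi=\frac49$. The second factor tends to
\[
Q=\iint_{\substack{u,v\ge0\\u+v\le1}}\frac{du\,dv}{\varphi(u)+\varphi(v)},
\]
since the integrand is continuous on the closed triangle.

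On the region $u,v\le\frac23$ we substitute $s=\frac43-u-v$. This region contributes
\[
\int_{1/3}^{2/3}\frac ss\,ds+\int_{2/3}^{4/3}\frac{\frac43-s}s\,ds=\frac43\log2-\frac13 .
\]
Each of the regions $u>\frac23$ and $v>\frac23$ contributes
\[
\int_0^{1/3}\frac{\frac13-v}{\frac23-v}\,dv=\frac13-\frac13\log2 .
\]
Hence $Q=\frac23(\frac12+\log2)$. Letting $n$ and then $M$ tend to infinity in \eqref{eq:edges} and \eqref{eq:weighted}, we obtain
\[
\limsup_{n\to\infty}\frac{z_1(n)}{n^{3/2}}\le\sqrt{\tfrac49Q}=\left(\tfrac23\right)^{3/2}\sqrt{\tfrac12+\log2}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The function $z_t(n)$ is the maximum number of ones in a strictly upper triangular $n\times n$ zero-one matrix in which any two rows have ones in at most $t$ common columns. The same argument determines the constant, for large $t$, when the triangle is replaced by any union of blocks.

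\begin{theorem}\label{thm:boards}
Let $M\le\sqrt t$ and $J_1,\dots,J_M\subseteq[M]$, where $t\ge2$. For $n$ divisible by $M$, consider the $n\times n$ zero-one matrices, cut into $M\times M$ equal blocks, whose ones lie in the blocks $(i,j)$ with $j\in J_i$. Among those in which any two rows have ones in at most $t$ common columns, the maximum number of ones is
\[
\left(\frac{\sqrt t}{M^{3/2}}\sum_{i=1}^M\sqrt{|J_i|}+O\bigl(t^{1/4}\sqrt{\log t}\bigr)+o(1)\right)n^{3/2},
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
For the lower bound we may assume that $t$ is large. Apply Lemma~\ref{lem:construction} with the largest prime $p$ such that $p^2\le n/M$, and pad each block with zeros. This gives at least $p^2(p-1)(\sqrt\tau\sum_i\sqrt{|J_i|}-M^2)$ ones, which is enough because $M\le\sqrt t$.

For the upper bound, let $\ell=n/M$, and suppose that the $i$th group of rows contains $e_i$ ones. These lie in $|J_i|\ell$ columns, so the count in \eqref{eq:cherries} gives $e_i^2\le|J_i|\ell\,(t\ell^2+e_i)$. Therefore $e_i\le\sqrt{t|J_i|}\,\ell^{3/2}+n$, and we sum over $i$.
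\end{proof}

Our method does not give an exact constant for a fixed $t$. The cancellation in Claim~\ref{cl:signs} is only approximate, and the optimal density is approximated by a step function with about $\sqrt t$ steps. Theorem~\ref{thm:four} shows that some loss is necessary when $t=1$.

\begin{question}
Is $z_1(n)=\bigl((\frac23)^{3/2}+o(1)\bigr)n^{3/2}$?
\end{question}

Finally, for general $s$ the upper bound of Timmons \cite{T} is
\[
\ex_<(n,Z_{s,t+1})\le\Bigl(\frac s{2s-1}+o(1)\Bigr)t^{1/s}n^{2-1/s}.
\]
The proof of Claim~\ref{cl:codegree} relies on the discriminant of two parabolas, and we do not know a replacement for it when $s\ge3$.

\begin{question}
For fixed $s\ge3$, is the constant $\frac s{2s-1}$ best possible as $t\to\infty$?
\end{question}

\end{document}
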